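# Exact Minimax Risk for Sparse Principal Components and Index Models via Bayesian Predictive Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax risk of estimating a $k$-sparse principal component is known up to constant factors. We find its exact asymptotic value. For $n$ observations from $N_p(0,I+\lambda vv')$ with bounded $\lambda$, $k\to\infty$ and $k/p\to0$, the minimax squared-sine risk is asymptotic to the root $D\in[0,1]$ of
$$\lambda D+\log\Big(1-\frac{\lambda D}{1+\lambda}\Big)=\frac{2k\log(p/k)}{n},$$
and it tends to one when there is no root. There is no condition on $n$, so the formula covers consistent estimation, constant error, and the threshold at which estimation becomes impossible. It is one case of a law for Gaussian index models that also covers sparse logistic regression, phase retrieval and two-component mixtures. Both bounds come from writing predictive risk as a difference of log marginal likelihoods. The upper bound is attained without knowledge of $k$, by searching in the span of a few draws from tempered hierarchical Spike-and-Slab posteriors.

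## 1 Introduction

A basic goal in high-dimensional statistics is to determine how accurately a sparse signal can be recovered. Minimax rates answer this only in part. When the error is of constant order, a rate cannot distinguish an accurate estimate from a useless one.

This paper is concerned with estimating a sparse direction. The leading example is a unit vector $v$ with at most $k$ nonzero entries in the spiked model $N_p(0,I+\lambda vv')$ (Johnstone and Lu, 2009). Its minimax theory was developed by Birnbaum et al. (2013), Vu and Lei (2013) and Cai, Ma and Wu (2013), and the rate under squared-sine loss is
$$1\wedge\frac{(1+\lambda)\,k\log(ep/k)}{n\lambda^2}.$$
Rates are also available for sparse generalized linear models (Abramovich and Grinshtein, 2016) and phase retrieval (Cai, Li and Ma, 2016). Exact constants are known for normal means (Donoho et al., 1992) and for linear regression with $k\log(p/k)=o(n)$ (Su and Candès, 2016; Guo et al., 2024). The last paper points to problems beyond linear regression as a further target. We therefore ask: *what is the exact minimax risk of estimating a sparse direction, as a function of the sample size?* To our knowledge this has been open for principal components and for the nonlinear models above.

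The closest sharp results are Bayesian. Banks et al. (2018) bounded the thresholds for sparse principal components. Barbier, Macris and Rush (2020) and Niles-Weed and Zadik (2020) proved all-or-nothing transitions for spikes whose nonzero entries have equal size. Reeves, Xu and Zadik (2019) did so for binary regression coefficients, and Luneau, Barbier and Macris (2020) treated generalized linear models with discrete priors. These results fix the distribution of the amplitudes. A minimax upper bound has to hold for all amplitudes at once, including vectors of which only a part can be found.

Our starting point is Ročková (2023), who studied predictive densities for sparse means and regression. She expressed Kullback–Leibler (KL) predictive risk as a difference of expected log marginal likelihoods, and obtained adaptive rates from hierarchical Spike-and-Slab priors. We use these two ideas for point estimation. The connection is that a mixture of a few posterior draws looks at the data only through the span of those draws. It can predict well only if that span nearly contains $v$.

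Our contributions are the following. (1) We prove a lower bound for every regular index model. (2) We construct an estimator that attains it without knowing $k$. (3) We deduce the exact risk of sparse principal component analysis, also when $\lambda$ is unknown, and of models with a smooth link.

Section 2 presents the general theory, with the lower bound in Section 2.2 and the upper bound in Section 2.3. Section 3 treats principal components and other links. Section 4 is a discussion and Section 5 proves Theorem 2. The Appendix has the remaining proofs.

**Notation.** We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constant $L$ of Assumption 1, and $a\sim b$ if $a/b\to1$. The standard normal density is $\phi$, and $h_j$ is the $j$th orthonormal Hermite polynomial. Orthogonal projection onto a subspace $V$ is $\Pi_V$. Throughout, $H=k\log(p/k)$.

## 2 Estimation in Sparse Index Models

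Let $P_0$ be the law of $Z=(X,Y)$, where $X\sim N_p(0,I)$ is independent of $Y$. A *link* is a function $g(z,y)>0$ with $\int g(z,y)\phi(z)\,dz=1$ for every $y$. For a unit vector $v$, let $P_v$ have density
$$g_v(Z)=g(v'X,Y)$$
with respect to $P_0$. Under $P_v$, the part of $X$ orthogonal to $v$ is standard normal and independent of $(v'X,Y)$. Regression on a Gaussian index has this form. So does the spiked model, which has no $Y$.

We observe $Z_1,\dots,Z_n$ independently from $P_v$, where $v$ lies in $\Theta(k)=\{v:\|v\|=1,\ \|v\|_0\le k\}$. The minimax risk is
$$R_n=\inf_{\hat v}\sup_{v\in\Theta(k)}\mathbb E_v\big[1-(\hat v'v)^2\big].$$
The infimum is over all unit-vector estimators, possibly randomized, which may use $g$ and $k$.

### 2.1 The Price of a Missing Direction

For a unit vector $a$ with $a'v=\sqrt x$, let $F(x)$ be the KL divergence of the law of $(a'X,Y)$ under $P_v$ from its law under $P_0$. It depends only on $x$ and the link, and $F(0)=0$. Put
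$$J(D)=F(1)-F(1-D),\qquad J_1=J(1).$$
For a subspace $V$, let $D_V=1-\|\Pi_Vv\|^2$ and
$$g_{v|V}=\mathbb E_0[g_v\mid\Pi_VX,Y]=\int g\big((\Pi_Vv)'X+\sqrt{D_V}\,z,\,Y\big)\phi(z)\,dz.$$
Then
$$\mathbb E_v\log(g_v/g_{v|V})=J(D_V).\tag{2.1}$$
Thus $J(D)$ is the predictive loss per observation from missing a fraction $D$ of the signal. We will show that $R_n$ is asymptotic to
$$D^*=\max\{D\in[0,1]:\ nJ(D)\le H\}.\tag{2.2}$$

**Assumption 1** (Regular Link). We have $0<J_1<\infty$, and for a constant $L\ge1$:

(i) There are an integer $1\le j\le L$ and a function $|T|\le1$ such that $\mathbb E_v(v'X)^{2j}\le L$ and $c=\mathbb E_v[T(Y)h_j(v'X)]$ satisfies $c^2\ge J_1/L$.

(ii) For all unit vectors $u,v$, we have $\mathbb E_v[\log(g_v/g_u)]^2\le LJ_1\|u-v\|^2$.

Neither condition depends on the dimension. All limits below are along sequences with $k\to\infty$ and $k/p\to0$. The sample size and the link may vary arbitrarily, subject to Assumption 1 with a fixed $L$. In this regime $k=o(H)$ and $\log p=o(H)$.

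**Lemma 1.** (a) The function $J$ is continuous, concave and increasing, with $J_1D\le J(D)\le2LJ_1D$ and $J_1\lesssim1$. Moreover, $KL(P_v,P_u)\le LJ_1\|u-v\|^2$.

(b) For every $\delta>0$ there is $\delta'>0$, depending only on $\delta$ and $L$, such that $J(D')\le(1+\delta')J(D)$ implies $D'\le(1+\delta)D$.

*Proof.* Section C.1.

The next lemma shows that no predictive density confined to $V$ avoids the loss (2.1). It is an error-exponent bound in the manner of Gallager (1965). Set $C_0=2L+4$.

**Lemma 2.** Let $q\ge0$ be a function of $(\Pi_VX_i,Y_i)_{i\le B}$ with $\mathbb E_0q\le1$. For $0<\gamma\le1/C_0$,
$$\mathbb E_v\Big[\frac{q}{\prod_{i\le B}g_v(Z_i)}\Big]^\gamma\le\exp\{-\gamma(1-C_0\gamma)BJ(D_V)\}.$$

*Proof.* Section C.2.

### 2.2 Separable Priors and the Lower Bound

For a finitely supported prior $\pi$, consider the normalized marginal likelihood
$$\Lambda_n=\int\prod_{i\le n}\frac{g_u(Z_i)}{g_v(Z_i)}\,\pi(du).$$
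The ratio of the posterior predictive density of $m$ further observations to their true density is $\Lambda_{n+m}/\Lambda_n$. As in Lemma 10 of Ročková (2023), its KL risk is therefore
$$\mathbb E_v\log\Lambda_n-\mathbb E_v\log\Lambda_{n+m}.\tag{2.3}$$
Let $I_n$ be the average of $-\mathbb E_v\log\Lambda_n$ over $v\sim\pi$. The posterior predictive density minimizes average KL risk (Aitchison, 1975). Hence every predictive density has average risk at least $I_{n+m}-I_n$. Building one from a point estimate gives the following.

**Lemma 3.** If an estimator based on $n$ observations has Bayes risk $R$ under $\pi$, then for all $m\ge1$,
$$I_{n+m}-I_n\le mJ(R)+C\big(1+\sqrt{mJ(R)}\big),\qquad C\lesssim1.$$

*Proof.* Section C.3.

We apply this to a prior with one known coordinate and $k-1$ equal coordinates at independent unknown positions.

**Theorem 1.** Under Assumption 1, $R_n\ge(1-o(1))D^*$.

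*Proof.* Section A.

**Remark 1.** The prior is modeled on the superposition codes of Joseph and Barron (2012). The decomposition by wrongly placed coordinates used in the proof is familiar from support recovery (Scarlett and Cevher, 2017). Comparing information at two sample sizes is the area argument of Reeves, Xu and Zadik (2019).

### 2.3 Hierarchical Spike-and-Slab Priors

We first need an estimator with the right rate but an unspecified constant. It applies median-of-means (see Lugosi and Mendelson, 2019) to Hermite statistics of the kind used by Damian et al. (2024).

**Lemma 4.** Let $\mathcal W$ be a finite family of nonzero subspaces of dimension at most $d$, and put $\kappa=d+\log|\mathcal W|$. From $n$ observations, using only $j$ and $T$, one can construct a unit vector $\hat u\in\bigcup_{W\in\mathcal W}W$ with the following property. If $w\in\bigcup_{W\in\mathcal W}W$ and $v-w$ is orthogonal to every $W\in\mathcal W$, then
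$$\mathbb E_v\big[\|w\|^j\sin\angle(\hat u,w)\big]^4\lesssim\Big(\frac{\kappa}{nJ_1}\Big)^2.$$

*Proof.* Section C.4.

Fix a small $\epsilon>0$. Split the sample into three parts of sizes $n_0$, $n_1$ and $n_0$, where $n_0=\lfloor\epsilon n\rfloor$. Let $M=\lceil\sqrt{\log p}\,\rceil$.

**Step 1 (Prior).** For $1\le s\le p$, let $\tilde v_s$ be the estimator of Lemma 4, computed on the first part, for the coordinate subspaces of dimension $p\wedge2^{\lceil\log_2s\rceil}$. There are at most $\log_2p+2$ distinct pilots $\tilde v_s$. Define a prior $\pi$ as follows. Draw $s$ uniformly from $\{1,\dots,p\}$, a uniform subset $S$ of size $s$, and a uniform sign $\varsigma$. Set $b_i=0$ for $i\notin S$. For $i\in S$, draw $b_i$ independently from the Laplace density with center $\varsigma\tilde v_{s,i}$ and rate $\sqrt s/r_s$, where
$$r_s^2=\frac{s\log(ep/s)}{nJ_1}.$$
Finally, put $u=b/\|b\|$.

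**Step 2 (Posterior draws).** Relabel the second part as $Z_1,\dots,Z_{n_1}$ and form the tempered posteriors
$$\pi_t(du)\propto\prod_{i\le t}g_u(Z_i)^{1-\epsilon}\,\pi(du).$$
Choose $M$ times independently and uniformly from $\{0,\dots,n_1-1\}$. For each chosen time $t$, draw $M$ independent vectors from $\pi_t$. Let $V$ be the span of all draws and all pilots, so that $\dim V\lesssim\log p$.

**Step 3 (Refitting).** Let $\hat v_\epsilon$ be the estimator of Lemma 4, computed on the third part, with $\mathcal W=\{V\}$.

The analysis rests on the tempered marginal likelihood
$$\widetilde\Lambda_t=\int\prod_{i\le t}\Big(\frac{g_u(Z_i)}{g_v(Z_i)}\Big)^{1-\epsilon}\pi(du).$$
The next lemma bounds the total predictive loss. It follows the prior mass argument of Ghosal, Ghosh and van der Vaart (2000).

**Lemma 5.** If $nJ_1\ge H$, then $\sup_{v\in\Theta(k)}P_v\{\log\widetilde\Lambda_{n_1}<-(1+\epsilon)H\}\to0$.

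*Proof.* Section C.5.

A posterior whose draws miss $v$ must incur a definite part of this loss.

**Lemma 6.** Let $\mu$ be any distribution on unit vectors, and let $V'$ be the span of $M$ independent draws from $\mu$. For $B$ fresh observations, put
$$W=\int\prod_{i\le B}\big(g_u(Z_i)/g_v(Z_i)\big)^{1-\epsilon}\mu(du).$$
If $\epsilon\le1/C_0$, then $\mathbb E_vW^\epsilon\le1$, and for every $D\in[0,1]$,
$$\mathbb E_vW^\epsilon\le\exp\{-\epsilon[1-(C_0+1)\epsilon]BJ(D)\}+P(D_{V'}\le D)+3M^{-\epsilon^2}.$$

*Proof.* Section C.6.

**Theorem 2.** Let Assumption 1 hold. For every $\delta>0$ there is $\epsilon>0$, depending only on $\delta$ and $L$, such that
$$\sup_{v\in\Theta(k)}\mathbb E_v\big[1-(\hat v_\epsilon'v)^2\big]\le(1+\delta+o(1))D^*.$$
The estimator does not depend on $k$. Together with Theorem 1, this gives $R_n\sim D^*$.

*Proof.* Section 5.

**Remark 2** (Calibration). Centering the slab at a pilot removes a term of order $k\log(1/D^*)$ from the log marginal likelihood. That term would spoil the constant when the risk is polynomially small. The use of intermediate times is related to the averaging of Yang and Barron (1999), and tempering goes back at least to Zhang (2006). Here tempering serves to approximate the predictive ratio by few draws, uniformly over $\mu$ and $B$.

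## 3 Sparse Principal Components and Other Links

### 3.1 The Spiked Covariance Model

**Theorem 3.** Let $X_1,\dots,X_n$ be independent $N_p(0,I+\lambda vv')$ vectors with $v\in\Theta(k)$. Suppose $k\to\infty$, $k/p\to0$ and $0<\lambda\le\bar\lambda$ for a fixed $\bar\lambda$. Put
$$n^*=\frac{2k\log(p/k)}{\lambda-\log(1+\lambda)}.$$
Then $R_n\sim D^*$, where $D^*=1$ if $n\le n^*$, and otherwise $D^*$ is the root in $(0,1)$ of
$$\lambda D+\log\Big(1-\frac{\lambda D}{1+\lambda}\Big)=\frac{2k\log(p/k)}n.\tag{3.1}$$
The upper bound is attained, in the sense of Theorem 2, without knowledge of $k$. If $\log n=o(H)$, it is attained without knowledge of $\lambda$ as well.

*Proof.* Section B.1.

**Remark 3.** Three consequences follow from (3.1).

(a) If $n/n^*\to\infty$, then
$$R_n\sim\frac{2(1+\lambda)\,k\log(p/k)}{n\lambda^2}.$$
This identifies the constant in the known rate.

(b) If $\lambda\to0$ and $n^*/n\to\tau\le1$, then $R_n\to1-\sqrt{1-\tau}$.

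(c) We have $R_n\to1$ if and only if $\limsup n/n^*\le1$.

The limiting minimax risk is continuous in $n/n^*$. This contrasts with the all-or-nothing jump in the Bayes risk for spikes with equal entries.

### 3.2 Smooth Links

**Theorem 4.** Let $g$ be a fixed link with $P_v\ne P_0$. Suppose that $g$ is continuously differentiable in $z$ and
$$|\partial_z\log g(z,y)|\le A(y)(1+|z|)^r$$
for some $r\ge0$. Suppose also that $A(Y)$ and $v'X$ have moments of all orders under $P_v$. If $k\to\infty$ and $k/p\to0$, then $R_n\sim D^*$. In particular, $R_n\sim H/(nJ'(0))$ when $H/n\to0$.

*Proof.* Section B.2.

The hypotheses hold for the following models, with a fixed $\beta>0$ and independent standard normal noise $\xi$:

- logistic and probit regression on $\beta v'X$;
- phase retrieval, $Y=\beta(v'X)^2+\xi$;
- the symmetric mixture of regressions, $Y=\pm\beta v'X+\xi$;
- the mixture $\frac12N_p(\beta v,I)+\frac12N_p(-\beta v,I)$.

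In the regression examples $J_1$ is the mutual information between $v'X$ and $Y$. By de Bruijn's identity, $2J'(0)$ is the Fisher information $\mathbb E_v[\partial_z\log g(v'X,Y)]^2$.

## 4 Discussion

The minimax error for a sparse direction is the fraction $D$ of the signal whose omission costs $k\log(p/k)$ in total predictive loss. This rule gives the leading constant, the risk at sample sizes of critical order, and the threshold for nontrivial estimation. A hierarchical prior attains it without knowledge of the sparsity.

Our results do not cover several spikes, $\lambda\to\infty$, bounded $k$, or $k$ proportional to $p$. Positivity of the link excludes noiseless one-bit measurements. The estimator is not computationally efficient, and the results of Berthet and Rigollet (2013) suggest that this is unavoidable in part of the parameter range.

## 5 Proof of Theorem 2

If $nJ_1<H$, then $D^*=1$ and there is nothing to prove. Assume $nJ_1\ge H$. By Lemma 1,
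$$nJ(D^*)=H,\qquad n\gtrsim H\to\infty,\qquad \frac{H}{nJ_1}\le2LD^*.\tag{5.1}$$
Let $C_1=C_0+2$, fix $\epsilon\le1/(2C_1)$, and define
$$h=\frac{(1+2\epsilon)H}{(1-\epsilon)(1-C_1\epsilon)n_1}.$$
Let $D$ solve $J(D)=h\wedge J_1$. Then
$$J(D)\le(1+C\epsilon)J(D^*),\qquad C\lesssim1.\tag{5.2}$$
All $o(\cdot)$ terms below are for fixed $\epsilon$ and are uniform over $v\in\Theta(k)$. We first show that
$$P_v(D_V>D)\to0.\tag{5.3}$$
This is trivial if $h\ge J_1$, since then $D=1$. So suppose $J(D)=h<J_1$.

### 5.1 Counting Poor Times

Let $B=\lceil1/h\rceil$. Then $1\le Bh\le1+J_1$ and $B\le1+n_1/H=o(n_1)$. Let $\mathcal F_t$ be generated by the first part of the sample and $Z_1,\dots,Z_t$.

Call $t\in\{0,\dots,n_1-B\}$ *poor* if the span $V'$ of $M$ draws from $\pi_t$ satisfies
$$P(D_{V'}\le D\mid\mathcal F_t)<M^{-1/2}.$$
Whether $t$ is poor is determined by $\mathcal F_t$. The ratio $\widetilde\Lambda_{t+B}/\widetilde\Lambda_t$ is the variable $W$ of Lemma 6 with $\mu=\pi_t$. At a poor time, and for all large $p$,
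$$\begin{aligned}
\mathbb E_v\big[(\widetilde\Lambda_{t+B}/\widetilde\Lambda_t)^\epsilon\mid\mathcal F_t\big]
&\le e^{-\epsilon[1-(C_1-1)\epsilon]Bh}+M^{-1/2}+3M^{-\epsilon^2}\\
&\le e^{-\epsilon(1-C_1\epsilon)Bh}.
\end{aligned}\tag{5.4}$$
The second inequality holds because $M\to\infty$ while $Bh$ stays in $[1,1+J_1]$. For any other block, of any length, Lemma 6 bounds the corresponding conditional expectation by one.

For $a=0,\dots,B-1$, let $Q_a$ count the poor times congruent to $a$ modulo $B$. Factor $\widetilde\Lambda_{n_1}$ into ratios over the blocks cut at $a,a+B,a+2B,\dots$. Successive conditioning and (5.4) give
$$\mathbb E_v\big[\widetilde\Lambda_{n_1}^{\,\epsilon}\exp\{\epsilon(1-C_1\epsilon)BhQ_a\}\big]\le1.$$
Average over $a$ and use convexity of the exponential. With $Q=\sum_aQ_a$,
$$\mathbb E_v\big[\widetilde\Lambda_{n_1}^{\,\epsilon}\exp\{\epsilon(1-C_1\epsilon)hQ\}\big]\le1.$$
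By Markov's inequality, with probability at least $1-e^{-\epsilon^2H}$,
$$\log\widetilde\Lambda_{n_1}+(1-C_1\epsilon)hQ\le\epsilon H.$$
Together with Lemma 5 and the definition of $h$, this yields $Q\le(1-\epsilon)n_1$ with probability tending to one.

### 5.2 The Span Comes Close to the Signal

On the last event, at least $\epsilon n_1-B\ge\epsilon n_1/2$ of the times $0,\dots,n_1-B$ are not poor. Given the data, each of the $M$ independent rounds in Step 2 then produces a span with $D_{V'}\le D$ with probability at least $\epsilon/(2\sqrt M)$. All rounds fail with probability at most $e^{-\epsilon\sqrt M/2}\to0$. This proves (5.3).

Lemma 4 applies to the pilot $\tilde v_k$ with $w=v$ and $\kappa\lesssim H$. It gives
$$\mathbb E_v\sin^4\angle(\tilde v_k,v)\lesssim\Big(\frac{H}{\epsilon nJ_1}\Big)^2.\tag{5.5}$$
Since $\tilde v_k\in V$, we have $D_V\le\sin^2\angle(\tilde v_k,v)$. The Cauchy–Schwarz inequality, (5.1) and (5.3) now give
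$$\mathbb E_vD_V\le D+\big[\mathbb E_v\sin^4\angle(\tilde v_k,v)\big]^{1/2}P_v(D_V>D)^{1/2}=D+o(D^*).\tag{5.6}$$

### 5.3 Combining the Bounds

Let $w=\Pi_Vv$ and $\vartheta=\angle(\hat v_\epsilon,w)$. Because $\hat v_\epsilon\in V$,
$$1-(\hat v_\epsilon'v)^2=D_V+\|w\|^2\sin^2\vartheta.$$
If $\|w\|^2<\epsilon$, then $D_V>1/2$ and the last term is at most $2\epsilon D_V$. Otherwise it is at most $\epsilon^{-L}\|w\|^{2j}\sin^2\vartheta$. Lemma 4, applied conditionally on $V$, gives
$$\mathbb E_v\|w\|^{2j}\sin^2\vartheta\lesssim\frac{\log p}{\epsilon nJ_1}=o(D^*).$$
By (5.6), the risk is at most $(1+2\epsilon)D+o(D^*)$. By (5.2) and Lemma 1(b), we have $(1+2\epsilon)D\le(1+\delta)D^*$ once $\epsilon$ is small enough in terms of $\delta$ and $L$. ∎

## Appendix

## A Proof of Theorem 1

We may assume $nJ_1\ge H$. Indeed, otherwise replace $n$ by $\lceil H/J_1\rceil$. This cannot increase the minimax risk, and the new $D^*$ tends to one by Lemma 1(b). Thus $nJ(D^*)=H$ and $n\to\infty$.

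Fix $\epsilon\in(0,1)$, let $m=\lceil\epsilon n\rceil$, and define $D$ by $(n+m)J(D)=H$. Put $k_1=k-1$ and $N=\lfloor(p-1)/k_1\rfloor$, so that $H_1=k_1\log N\sim H$.

Form $k_1$ disjoint blocks of $N$ coordinates from $\{2,\dots,p\}$. Under $\pi$, the first coordinate of $v$ is $\sqrt{1-D}$. In each block independently, one uniformly chosen coordinate is $\sqrt{D/k_1}$. All other coordinates are zero.

### A.1 Upper Bound on $I_n$

The density $g_{v|\mathrm{span}(e_1)}$ is the same for all $v$ in the support of $\pi$. Its $n$-fold product is thus a legitimate predictive density for the first $n$ observations. By (2.1),
$$I_n\le nJ(D).\tag{A.1}$$

### A.2 Lower Bound on $I_{n+m}$

Fix $v$ in the support of $\pi$. For $A\subseteq\{1,\dots,k_1\}$, let $\mathcal U_A$ consist of the support points that differ from $v$ in exactly the blocks in $A$. Put
$$q_A=N^{-|A|}\sum_{u\in\mathcal U_A}\prod_{i\le n+m}g_u(Z_i),$$
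so that
$$\Lambda_{n+m}=\sum_AN^{|A|-k_1}\frac{q_A}{\prod_{i\le n+m}g_v(Z_i)}.$$
We have $\mathbb E_0q_A\le1$. Every $u\in\mathcal U_A$ lies in the coordinate subspace $V_A$ that omits the $|A|$ positions used by $v$ in those blocks. Here $D_{V_A}=xD$ with $x=|A|/k_1$, and $J(xD)\ge xJ(D)$ by concavity.

Let $\gamma=(\log N)^{-1/2}\to0$. Jensen's inequality, subadditivity of $y\mapsto y^\gamma$ and Lemma 2 give
$$\begin{aligned}
\mathbb E_v\log\Lambda_{n+m}
&\le\frac1\gamma\log\sum_A\exp\big\{-\gamma\big[(1-x)H_1+x(1-C_0\gamma)H\big]\big\}\\
&\le\frac{k_1\log2}{\gamma}-\min\{H_1,(1-C_0\gamma)H\}.
\end{aligned}$$
Since $k_1/\gamma=o(H)$, we obtain $I_{n+m}\ge H-o(H)$.

### A.3 Combining the Bounds

By (A.1), $I_{n+m}-I_n\ge mJ(D)-o(H)$, where $\epsilon H/2\le mJ(D)\le H$. Let $R$ be the Bayes risk of any estimator. Either $J(R)\ge J(D)$, or the remainder in Lemma 3 is $O(\sqrt H)$. In both cases
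$$J(R)\ge(1-o(1))J(D)=\frac{1-o(1)}{1+\epsilon}J(D^*).$$
Since $\epsilon$ is arbitrary, Lemma 1(b) gives $R\ge(1-o(1))D^*$. ∎

## B Proofs of Theorems 3 and 4

### B.1 Proof of Theorem 3

The link is
$$g(z)=(1+\lambda)^{-1/2}\exp\Big\{\frac{\lambda z^2}{2(1+\lambda)}\Big\}.$$
If $a'v=\sqrt x$, then $a'X\sim N(0,1+\lambda x)$. Hence $F(x)=\frac12[\lambda x-\log(1+\lambda x)]$, and (2.2) becomes (3.1). Also
$$\frac{\lambda^2}{4(1+\lambda)}\le J_1\le\frac{\lambda^2}4.$$
Assumption 1(i) holds with $j=2$, $T=1$ and $c=\lambda/\sqrt2$. For (ii), note that
$$\log(g_v/g_u)=\frac{\lambda}{2(1+\lambda)}\,(v-u)'X\,(v+u)'X.$$
Its second moment is at most $3\lambda^2\|u-v\|^2$. Thus Assumption 1 holds with $L$ depending only on $\bar\lambda$, and Theorems 1 and 2 apply.

When $\lambda$ is unknown, begin the hierarchy by drawing $\lambda'$ uniformly from $\{l\bar\lambda/n:1\le l\le n\}$. Use $\lambda'$ in $r_s$ and in the likelihood. The estimator of Lemma 4 does not involve $\lambda$. Lemma 6 is unchanged, since its proof uses only that each mixture component is a density depending on $X$ through $u'X$.

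It remains to check Lemma 5. Add to the event $E$ in Section C.5 that $\lambda'$ is the first grid point at or above $\lambda$. This lowers the log prior mass by $\log n=o(H)$. The condition $nJ_1\ge H$ forces $\lambda\ge2\sqrt{H/n}$, so $r_k$ changes by a bounded factor. Finally, $|\partial_\lambda\log g(z)|\le(1+z^2)/2$. Replacing $\lambda$ by $\lambda'$ therefore changes the averaged log likelihood in that proof by a quantity whose expected absolute value is $O(1)$. Lemma 5 still holds, and so does the proof of Theorem 2. ∎

### B.2 Proof of Theorem 4

By the mean value theorem,
$$|\log(g_v/g_u)|\le A(Y)(1+|v'X|+|u'X|)^r\,|(u-v)'X|.$$
Hölder's inequality bounds its second moment by a constant times $\|u-v\|^2$. Taking $u\perp v$ and using Jensen's inequality gives $J_1\le\mathbb E_v\log(g_v/g_u)<\infty$. Also $J_1>0$, because $P_v\ne P_0$. This verifies Assumption 1(ii).

Suppose $\mathbb E_v[h_j(v'X)\mid Y]$ vanished almost surely for all $j\ge1$. The normal law is determined by its moments, so $v'X$ would be standard normal given $Y$, and $P_v=P_0$. Hence some such conditional expectation is nonzero. Taking $T$ to be its sign verifies (i).

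Theorems 1 and 2 now apply. The last assertion follows because $J(D)/D\to J'(0)\in[J_1,2LJ_1]$ as $D\to0$. ∎

## C Proofs of Lemmata

### C.1 Proof of Lemma 1

Let $\Delta=\log(g_v/g_u)$. Since $\mathbb E_ve^{-\Delta}=1$,
$$KL(P_v,P_u)=\mathbb E_v(e^{-\Delta}-1+\Delta)\le\tfrac12(\mathbb E_v\Delta^2+\mathbb E_u\Delta^2)\le LJ_1\|u-v\|^2.$$

Next let $\iota=\log(g_v/g_{v|V})$. Append an independent standard normal coordinate to $X$, with basis vector $e$. Set $u=\Pi_Vv+\sqrt{D_V}\,e$, so that $\|u-v\|^2=2D_V$. Averaging $g_u$ over the new coordinate gives $g_{v|V}$. Jensen's inequality yields $\iota\le\mathbb E_v[\log(g_v/g_u)\mid X,Y]$, and therefore
$$J(D_V)\le2LJ_1D_V,\qquad\mathbb E_v\iota_+^2\le2LJ_1D_V.\tag{C.1}$$

Convexity of $F$ is known for generalized linear models (Barbier et al., 2019), and we include a direct argument. Take $v=N^{-1/2}(1,\dots,1)\in\mathbb R^N$, with $X=(\xi_1,\dots,\xi_N)$. The KL divergence for $(\xi_1,\dots,\xi_l,Y)$ is $F(l/N)$. By the chain rule and exchangeability, $F((l+1)/N)-F(l/N)$ is the expected divergence from $N(0,1)$ of the law of $\xi_N$ given $(\xi_1,\dots,\xi_l,Y)$. Convexity of KL makes this nondecreasing in $l$.

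Thus $J$ is concave on the rationals. It is nondecreasing on $[0,1]$ by data processing. With (C.1), it is Lipschitz and concave on $[0,1]$, and so $J(D)\ge J_1D$.

For a unit vector $a$, put $\psi_a=T(Y)h_j(a'X)$. The Hermite polynomials are eigenfunctions of Gaussian smoothing, so
$$\mathbb E_v\psi_a=c\,(a'v)^j,\qquad\mathbb E_0\psi_a=0,\qquad\mathbb E_v\psi_a^2+\mathbb E_0\psi_a^2\lesssim1.\tag{C.2}$$
In particular $J_1\le Lc^2\lesssim1$. For any laws $P$ and $Q$, Cauchy–Schwarz and the bound of squared Hellinger distance by KL give
$$(E_P\psi-E_Q\psi)^2\le2(E_P\psi^2+E_Q\psi^2)\,KL(P,Q).$$
Applying this to (C.2) shows that $F(x)\gtrsim J_1x^j$.

For (b), we may assume $\delta\le1$ and $D>0$. Suppose $D'>(1+\delta)D$ and put $D''=(1+\delta/2)D$. Then $1-D''\ge\delta/4$. Since $F$ is convex with $F(0)=0$,
$$J(D')-J(D)\ge(D''-D)\frac{F(1-D'')}{1-D''}\gtrsim(\delta/4)^LJ_1D\gtrsim(\delta/4)^LJ(D).$$
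This proves (b), and also that $J$ is strictly increasing. ∎

### C.2 Proof of Lemma 2

Put $\alpha=\gamma/(1-\gamma)$, so that $\alpha\le\min\{2\gamma,1/2\}$. Write $J=J(D_V)$ and let $\iota$ be as above. We have $\mathbb E_v[q/\prod_ig_{v|V}(Z_i)]=\mathbb E_0q\le1$. Hölder's inequality therefore bounds the expectation in the lemma by
$$(\mathbb E_ve^{-\alpha\iota})^{(1-\gamma)B}.$$

Comparing power series shows that $x^2e^{x/2}\le4(e^x-1-x)$ for $x\ge0$. Consequently
$$\mathbb E_v\iota_-^2e^{\iota_-/2}\le4\,\mathbb E_v(e^{-\iota}-1+\iota)=4J.$$
By (C.1) and Lemma 1(a), $\mathbb E_v\iota_+^2\le2LJ$. The inequality $e^{-y}\le1-y+\frac12y^2e^{y_-}$ now gives
$$\mathbb E_ve^{-\alpha\iota}\le1-\alpha J+(L+2)\alpha^2J\le\exp\{-\alpha(1-C_0\gamma)J\}.$$
The claim follows because $(1-\gamma)\alpha=\gamma$. ∎

### C.3 Proof of Lemma 3

Let $\hat v$ be the estimator and put $\omega=(mJ_1)^{-1/2}$. For a sign $\varsigma$ and an angle $\theta$, define the density
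$$f_{\varsigma,\theta}(Z)=\int g(\varsigma\cos\theta\;\hat v'X+z\sin\theta,\,Y)\phi(z)\,dz.$$
We predict the next $m$ observations by
$$\sum_{\varsigma=\pm1}\sum_{l\ge0}2^{-l-2}\prod_{i=n+1}^{n+m}f_{\varsigma,l\omega}(Z_i).$$

Condition on $v$ and $\hat v$. Write $\hat v'v=\varsigma\cos\theta$ with $\theta\in[0,\pi/2]$, and take $l=\lfloor\theta/\omega\rfloor$. Then $f_{\varsigma,\theta}=g_{v|\mathrm{span}(\hat v)}$, so (2.1) gives
$$\mathbb E_v\log(g_v/f_{\varsigma,l\omega})=J(\sin^2\theta)+KL(f_{\varsigma,\theta},f_{\varsigma,l\omega}).$$
The last two densities describe $(\hat v'X,Y)$ under two unit vectors at distance at most $\omega$. By data processing and Lemma 1(a), their divergence is at most $L/m$.

Keeping only this term of the mixture bounds the KL loss by
$$mJ(\sin^2\theta)+L+(l+2)\log2,\qquad\text{where } l\le\frac\pi2\sqrt{mJ_1}\,\sin\theta.$$
Average this bound, and use concavity of $J$ together with $J_1R\le J(R)$. The average risk is at least $I_{n+m}-I_n$ by (2.3), which proves the lemma. ∎

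### C.4 Proof of Lemma 4

For each pair $W,W'\in\mathcal W$, take a $1/(2j)$-net of the unit sphere of $W+W'$ in geodesic distance. Let $\mathcal A$ be the union of these nets. They can be chosen so that $K=\lceil\log|\mathcal A|\rceil+5\lesssim\kappa$. If $n<K$, the claim is trivial because $J_1\lesssim1$.

Otherwise, form $K$ groups of $\lfloor n/K\rfloor$ observations. Let $\hat\mu(a)$ be a median of the group means of $\psi_a$. By (C.2), each group mean has expectation $c(w'a)^j$ and variance at most some $\sigma^2\lesssim\kappa/n$. Put
$$\Delta=\max_{a\in\mathcal A}|\hat\mu(a)-c(w'a)^j|.$$
A deviation of the median requires deviations in half of the groups. Chebyshev's inequality and a union bound give, for $x\ge1$,
$$P_v(\Delta>x\sigma)\le|\mathcal A|\,2^Kx^{-K}\le(2e/x)^K.$$
Hence $\mathbb E_v\Delta^4\lesssim(\kappa/n)^2$.

Choose a real $\hat c$ and a unit vector $\hat u\in\bigcup W$ to minimize $\max_{a\in\mathcal A}|\hat\mu(a)-\hat c(\hat u'a)^j|$. The polynomial
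$$f(a)=\hat c(\hat u'a)^j-c(w'a)^j$$
is then at most $2\Delta$ in absolute value on $\mathcal A$. Consider the sphere of a sum $W+W'$ containing $\hat u$ and $w$. Along its great circles, $f$ is a trigonometric polynomial of degree at most $j$. Bernstein's inequality $\|f'\|_\infty\le j\|f\|_\infty$ and the net property give $\|f\|_\infty\le4\Delta$ on this sphere.

Let $\vartheta=\angle(\hat u,w)$. On the great circle through these two directions,
$$f(\theta)=\hat c\cos^j\theta-c\|w\|^j\cos^j(\theta-\vartheta).$$
Evaluating $f'(0)$ and $f(\pi/2)$ gives
$$|c|\,\|w\|^j|\cos\vartheta|^{j-1}\sin\vartheta\le4\Delta,\qquad|c|\,\|w\|^j\sin^j\vartheta\le4\Delta.$$
One of $|\cos\vartheta|$ and $\sin\vartheta$ is at least $2^{-1/2}$, so $|c|\,\|w\|^j\sin\vartheta\lesssim\Delta$. The claim follows from $c^2\ge J_1/L$. ∎

### C.5 Proof of Lemma 5

Choose a set $S_0$ of size $k$ containing the support of $v$. Choose the sign $\varsigma_0$ that minimizes $\|\varsigma_0\tilde v_k-v\|$. The bound (5.5), which uses only Lemma 4, gives $\|\varsigma_0\tilde v_k-v\|/r_k=O_P(1)$ uniformly in $v$.

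Let $\rho=[\log(p/k)]^{-1/2}$, and let $E$ be the prior event
$$S=S_0,\qquad\varsigma=\varsigma_0,\qquad\max_{i\in S_0}|b_i-v_i|\le\rho r_k/\sqrt k.$$
The Laplace density gives the $i$th interval mass at least
$$\rho\exp\{-\rho-\sqrt k\,|\varsigma_0\tilde v_{k,i}-v_i|/r_k\}.$$
Consequently
$$\begin{aligned}
-\log\pi(E)&\le\log(2p)+k\log\frac{ep}k+k\log\frac1\rho+k\rho+\frac{k\|\varsigma_0\tilde v_k-v\|}{r_k}\\
&=H+o_P(H).
\end{aligned}$$
On $E$ we have $\|u-v\|\le2\|b-v\|\le2\rho r_k$. Jensen's inequality gives
$$\log\widetilde\Lambda_{n_1}\ge\log\pi(E)-(1-\epsilon)\sum_{i\le n_1}\int\log\frac{g_v(Z_i)}{g_u(Z_i)}\,\pi(du\mid E).$$
Given the first part of the sample, the summands are independent. By Lemma 1(a) and Assumption 1(ii), the mean and variance of their sum are both at most $4LnJ_1\rho^2r_k^2\lesssim k$. The sum is therefore $o_P(H)$, uniformly in $v$. ∎

### C.6 Proof of Lemma 6

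Put $G(u)=\prod_{i\le B}g_u(Z_i)/g_v(Z_i)$, so that $\mathbb E_vG(u)=1$. Jensen's inequality gives $\mathbb E_vW^\epsilon\le1$.

For the draws $u_1,\dots,u_M$, let $W_M=M^{-1}\sum_lG(u_l)^{1-\epsilon}$. Taking expectations over both the data and $u\sim\mu$,
$$\mathbb E\big[G^{1-\epsilon}\mathbf 1\{G>M\}\big]\le M^{-\epsilon},\qquad\mathbb E\big[G^{2-2\epsilon}\mathbf 1\{G\le M\}\big]\le M^{1-2\epsilon}.$$
The terms with $G>M$ contribute at most $2M^{-\epsilon}$ to $\mathbb E|W-W_M|$. Given the data, the remaining terms form a centered average of $M$ independent variables. By the second bound they contribute at most $M^{-\epsilon}$. Therefore
$$\mathbb E_vW^\epsilon\le\mathbb EW_M^\epsilon+(3M^{-\epsilon})^\epsilon\le\mathbb EW_M^\epsilon+3M^{-\epsilon^2}.$$

Let $\gamma=\epsilon(1-\epsilon)$. Concavity gives $W_M^\epsilon\le[M^{-1}\sum_lG(u_l)]^\gamma$. Given the draws, $q=M^{-1}\sum_l\prod_ig_{u_l}(Z_i)$ is a density that depends on the $X_i$ only through $\Pi_{V'}X_i$. By Lemma 2, the conditional expectation of $W_M^\epsilon$ is at most
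$$\exp\{-\gamma(1-C_0\gamma)BJ(D_{V'})\}.$$
Bound this by one when $D_{V'}\le D$, and use monotonicity of $J$ otherwise. Since $\gamma(1-C_0\gamma)\ge\epsilon[1-(C_0+1)\epsilon]$, the lemma follows. ∎

## References

Abramovich, F. and V. Grinshtein (2016). Model selection and minimax estimation in generalized linear models. *IEEE Transactions on Information Theory* 62.

Aitchison, J. (1975). Goodness of prediction fit. *Biometrika* 62.

Banks, J., C. Moore, R. Vershynin, N. Verzelen and J. Xu (2018). Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. *IEEE Transactions on Information Theory* 64.

Barbier, J., F. Krzakala, N. Macris, L. Miolane and L. Zdeborová (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. *Proceedings of the National Academy of Sciences* 116.

Barbier, J., N. Macris and C. Rush (2020). All-or-nothing statistical and computational phase transitions in sparse spiked matrix estimation. *NeurIPS*.

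Berthet, Q. and P. Rigollet (2013). Complexity theoretic lower bounds for sparse principal component detection. *COLT*.

Birnbaum, A., I. Johnstone, B. Nadler and D. Paul (2013). Minimax bounds for sparse PCA with noisy high-dimensional data. *The Annals of Statistics* 41.

Cai, T., X. Li and Z. Ma (2016). Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow. *The Annals of Statistics* 44.

Cai, T., Z. Ma and Y. Wu (2013). Sparse PCA: Optimal rates and adaptive estimation. *The Annals of Statistics* 41.

Damian, A., L. Pillaud-Vivien, J. Lee and J. Bruna (2024). Computational-statistical gaps in Gaussian single-index models. *COLT*.

Donoho, D., I. Johnstone, J. Hoch and A. Stern (1992). Maximum entropy and the nearly black object. *Journal of the Royal Statistical Society, Series B* 54.

Gallager, R. (1965). A simple derivation of the coding theorem and some applications. *IEEE Transactions on Information Theory* 11.

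Ghosal, S., J. Ghosh and A. van der Vaart (2000). Convergence rates of posterior distributions. *The Annals of Statistics* 28.

Guo, Y., S. Ghosh, H. Weng and A. Maleki (2024). A note on the minimax risk of sparse linear regression. arXiv:2405.05344.

Johnstone, I. and A. Lu (2009). On consistency and sparsity for principal components analysis in high dimensions. *Journal of the American Statistical Association* 104.

Joseph, A. and A. Barron (2012). Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity. *IEEE Transactions on Information Theory* 58.

Lugosi, G. and S. Mendelson (2019). Mean estimation and regression under heavy-tailed distributions: A survey. *Foundations of Computational Mathematics* 19.

Luneau, C., J. Barbier and N. Macris (2020). Information theoretic limits of learning a sparse rule. *NeurIPS*.

Niles-Weed, J. and I. Zadik (2020). The all-or-nothing phenomenon in sparse tensor PCA. arXiv:2007.11138.

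Reeves, G., J. Xu and I. Zadik (2019). The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.

Ročková, V. (2023). Adaptive Bayesian predictive inference for sparse high-dimensional regression. arXiv:2309.02369.

Scarlett, J. and V. Cevher (2017). Limits on support recovery with probabilistic models: An information-theoretic framework. *IEEE Transactions on Information Theory* 63.

Su, W. and E. Candès (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. *The Annals of Statistics* 44.

Vu, V. and J. Lei (2013). Minimax sparse principal subspace estimation in high dimensions. *The Annals of Statistics* 41.

Yang, Y. and A. Barron (1999). Information-theoretic determination of minimax rates of convergence. *The Annals of Statistics* 27.

Zhang, T. (2006). From ε-entropy to KL-entropy: Analysis of minimum information complexity density estimation. *The Annals of Statistics* 34.
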